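\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\I{\mathcal I}
\def\cS{\mathcal S}
\def\id{\operatorname{id}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\uent{\overline{\operatorname{ent}}^{\,\mathrm{top}}}

\title{The range of scales for the slow entropy of weakly mixing Anosov--Katok diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Kunde and Wei constructed weakly mixing $C^\infty$ Anosov--Katok diffeomorphisms whose upper topological slow entropy is finite and positive in certain subpolynomial scales, and asked about the polynomial scale. We show that on the disc, the annulus and the torus every regular scale $e^{tb(m)}$ up to $b(m)=m\theta^{\log^*m}$ occurs for a weakly mixing $C^\infty$ limit of conjugates of a rotation. This includes the polynomial scale. The upper end of the range is optimal apart from the value of the constant $\theta$.
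\end{abstract}

\section{Introduction}

Slow entropy, introduced by Katok and Thouvenot \cite{KT}, compares the number of distinguishable orbit segments of length $m$ with a scale $a_m(t)$. One of the first things to ask about a class of systems of entropy zero is which scales it needs. We study this question for the surface diffeomorphisms that go back to Anosov and Katok \cite{AK}.

Let $M$ be the disc, the annulus or the torus, with its area $\mu$ and its circle action $R_\alpha$. By an \emph{Anosov--Katok diffeomorphism} we mean, as in \cite{FK}, a $C^\infty$ limit of maps $H_nR_{\alpha_n}H_n^{-1}$ with $H_n\in\mathrm{Diff}^\infty(M,\mu)$. Following Banerjee, Kunde and Wei \cite{BKW}, we say that a slow entropy \emph{is in} a given scale if it is finite and positive for that scale. Their Theorem A provides weakly mixing $C^\infty$ examples whose upper topological slow entropy is in the logarithmic scale or in a particular intermediate, subpolynomial scale. They reach the polynomial scale only in finite smoothness, and their Question 1 asks for it in class $C^\infty$.

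All these scales have the form $a_m(t)=e^{tb(m)}$, and we write $\uent_b$ for the corresponding upper topological slow entropy. Call $b$ \emph{regular} if $b(m)\to\infty$ and, for large $m$, the sequence $b(m)$ is nondecreasing, $b(m)/m$ is nonincreasing and $b(m)/\log m$ is monotone. Let $\log^*m$ be the number of logarithms needed to bring $m$ down to at most $1$.

\begin{maintheorem}[Theorems \ref{thm:fast} and \ref{thm:slow}]\label{A}
There is $\theta_-\in(0,1)$ with the following property. Let $M$ be the disc, the annulus or the torus, and let $b$ be regular with $b(m)\le m\theta_-^{\log^*m}$ for large $m$. Then $M$ carries a weakly mixing $C^\infty$ Anosov--Katok diffeomorphism $T$ such that
\[
0<\uent_b(T)<\infty .
\]
The map $T$ is a limit of conjugates of a single rotation. On the torus it is uniquely ergodic.
\end{maintheorem}

The choice $b(m)=\log\log m$ gives the logarithmic scale, and $b(m)=\log m$ gives the polynomial scale in class $C^\infty$ on all three surfaces. One may also take $(\log m)^s$ for $s>0$, or $m^s$ for $0<s<1$, or $m$ divided by any iterated logarithm of $m$. The growth gap of Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ} shows that the restriction on $b$ has the right form. The following statement is a short consequence of their work.

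\begin{maintheorem}[Section \ref{sec:gap}]\label{B}
There is $\theta_+\in(0,1)$ such that, if $b(m)\ge m\theta_+^{\log^*m}$ for large $m$, then $\uent_b(T)=0$ for every Anosov--Katok diffeomorphism $T$ of $M$.
\end{maintheorem}

Theorem \ref{A} concerns topological slow entropy. We do not improve the measure-theoretic statements of \cite{BKW}, and we do not prescribe the value of $\uent_b(T)$. Also, the scheme of \cite{BKW} makes each new conjugation commute with a rational rotation. We do not impose this, so Theorem \ref{A} answers their question for the class defined above. See Remark \ref{rem:narrow} for the narrower scheme.

The closest recent work is that of Wang, Yu and Zhou \cite{WYZ}. They construct mixing $C^\infty$ limits of conjugates of one rotation, with superpolynomial growth of derivatives. Their maps satisfy $\log\|DT^m\|=O(\log m(\log\log m)^C)$, so their slow entropy vanishes already for $b(m)=(\log m)^{1+\e}$. Like ours, their construction replicates shears and spreads the factors of a product over consecutive columns. Realizing a given map as a return map by means of shears and commutators is an idea found in \cite{Tu,BGH}; see also the commutator trick in \cite{Av}. A counterpart of \cite{AFLXZ} for horseshoes, again with tower-type bounds, is due to Fayad and Zhang \cite{FZ}.

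Our main tool is Proposition \ref{prop:rewrite}. It rewrites a commutator of shears oscillating $2^{kn}$ times, exactly, as a product of $O(k)$ commutators oscillating about $2^n$ times. Placed side by side, these merge into a bounded number of commutators, and the process can be repeated. Each round costs a constant factor in time and can gain an exponential in $n$, which accounts for $\theta^{\log^*m}$. The upper bound in the polynomial scale uses Yomdin's reparametrization method \cite{Y}. Weak mixing comes from conjugations modelled on \cite{FS} and a category argument in the manner of \cite{FH}.

\paragraph{Plan of the paper.} Section \ref{sec:prelim} collects notation and general estimates. Section \ref{sec:words} contains the algebra of shears. In Section \ref{sec:model} we build a model diffeomorphism and estimate its orbit growth from below and from above. Section \ref{sec:wm} adds weak mixing and proves Theorem \ref{A}. Section \ref{sec:gap} proves Theorem \ref{B} and lists some questions.

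\section{Preliminaries}\label{sec:prelim}

\subsection{Topological slow entropy}

We use coordinates $(x,y)\in\T\times[-3,3]$, where $\T=\R/\Z$ and $R_\alpha(x,y)=(x+\alpha,y)$. The torus is obtained by gluing the boundary circles, and the disc through $(x,y)\mapsto\sqrt{(y+3)/6}\,e^{2\pi ix}$. The measure $\mu$ is normalized, and $M$ has its flat metric. We compute derivatives in the coordinates $(x,y)$. On the disc, each family of maps that we estimate consists of rotations outside one compact subannulus, so this only costs a constant factor for each family.

Let $N_T(m,\e)$ be the least number of $\e$-balls of the Bowen metric $d^T_m(z,z')=\max_{0\le s<m}d(T^sz,T^sz')$ that cover $M$. For the scale $e^{tb(m)}$ the definition in \cite{KT,BKW} reads
\[
\uent_b(T)=\lim_{\e\to0}\limsup_{m\to\infty}\frac{\log N_T(m,\e)}{b(m)} .
\]
After changing finitely many values of a regular $b$, we assume that $b\ge1$, that $b$ is nondecreasing and that $b(m)/m$ is nonincreasing for all $m\ge1$.

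\subsection{Covering numbers and derivatives}

Put $\I(g)=\int\|Dg\|\,d\mu$. For area-preserving $h$ we have $\I(hgh^{-1})\le\|Dh\|_0^2\,\I(g)$. Besides the obvious bound
\begin{equation}\label{eq:lip}
N_T(m,\e)\le C_\e\max_{0\le s\le m}\|DT^s\|_0^2
\end{equation}
we need a finite-time relative of Przytycki's inequality \cite{Pr}.

\begin{lemma}\label{lem:grid}
Every diffeomorphism $T$ of $M$ satisfies $N_T(m,\e)\le C_\e\, m^2\max_{0\le s\le m}\I(T^s)$.
\end{lemma}

\begin{proof}
Take a square grid of mesh $1/n<\e/2$. Let $\Gamma_0,\dots,\Gamma_{m-1}$ be independent uniformly random translates of it, intersected with $M$. For $s<s'$ the expected cardinality of $T^{s'-s}\Gamma_s\cap\Gamma_{s'}$ is at most $2n$ times the expected length of $T^{s'-s}\Gamma_s$, hence at most $Cn^2\I(T^{s'-s})$. So for some choice of grids, $\partial M\cup\bigcup_sT^{-s}\Gamma_s$ is a finite graph with at most $Cn^2m^2\max_s\I(T^s)$ edges. It has at most twice as many faces. The closure of each face has $d_m^T$-diameter less than $\e$.
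\end{proof}

\subsection{Rotation numbers}\label{sub:rot}

Given integers $L_j\ge3$, $j\ge0$, there are unique $\alpha_j\in(0,\frac12]$ with $1/\alpha_j=L_j-\alpha_{j+1}$, because $t\mapsto1/(L_j-t)$ contracts $[0,\frac12]$. Put
\[
\alpha=\alpha_0,\quad \beta_j=\alpha_0\cdots\alpha_{j-1},\quad q_{-1}=0,\quad q_0=1,\quad q_{j+1}=L_jq_j-q_{j-1}.
\]
Then $\beta_{j+2}=L_j\beta_{j+1}-\beta_j$. By induction, $q_j\alpha\equiv\beta_{j+1}\pmod1$ and $q_j\beta_j-q_{j-1}\beta_{j+1}=1$. In particular $\alpha$ is irrational, $1\le q_j\beta_j\le2$, and $(L_j-1)q_j\le q_{j+1}\le L_jq_j$.

Suppose that $G_j$ commutes with $R_{1/q_j}$ and $\|G_j^{\pm1}\|_{C^r}\le C_rq_j^{2r}$ for all $r$. Since $\alpha$ is within $2/L_j$ of a multiple of $1/q_j$, the mean value theorem gives the usual estimate (compare \cite[Lemma 5.6]{FS})
\begin{equation}\label{eq:AbC}
d_{C^r}(G_jR_{m\alpha}G_j^{-1},R_{m\alpha})\le C_r'\,q_j^{C_r'}\,m/L_j .
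\end{equation}

\subsection{Quasi-rotations}

A function or map is called \emph{Gevrey} if $\|D^sf\|_0\le C^{s}s!^2$ for all $s\ge1$. This class contains cut-off functions, and flows of Gevrey vector fields are Gevrey \cite{Ko}. Let $\Theta(x,y)=(-y,x)$.

\begin{lemma}\label{lem:quasi}
For each $\e>0$ there is an area-preserving Gevrey diffeomorphism of $[-1,1]^2$, with Gevrey inverse, which is the identity near the boundary and equals $\Theta$ where $\e\le\max(|x|,|y|)\le1-\e$.
\end{lemma}

\begin{proof}
Let $|z|=(x^{2n}+y^{2n})^{1/2n}$ with $n$ large. The area enclosed by the level curve through $z$ is a Hamiltonian whose flow has period one off the origin and commutes with $\Theta$. At one of the times $\pm\frac14$ this flow therefore equals $\Theta$. Multiply the Hamiltonian by a Gevrey cut-off function of $|z|$.
\end{proof}

\section{Words in shears}\label{sec:words}

\subsection{Gates}

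For $\phi,\psi\in C_c^\infty(\R)$ put
\[
U_\psi(x,y)=(x+\psi(y),y),\quad V_\phi(x,y)=(x,y+\phi(x)),\quad [\phi,\psi]=V_\phi U_\psi V_\phi^{-1}U_\psi^{-1}.
\]
A \emph{gate} is a map $[\phi,\psi]^{\pm1}$. Its \emph{control} is $\phi$, its \emph{profile} is $\psi$, and its \emph{type} is the pair $(\psi,\pm)$. A \emph{word} is a finite product of gates. A gate \emph{fits} an open rectangle $I\times I'$ if
\[
\supp\phi+[-\|\psi\|_0,\|\psi\|_0]\subset I,\qquad \supp\psi+[-\|\phi\|_0,\|\phi\|_0]\subset I'.
\]
Then $V_\phi$ and $U_\psi V_\phi U_\psi^{-1}$ are supported in $I\times\R$, while $U_\psi$ and $V_\phi U_\psi V_\phi^{-1}$ are supported in $\R\times I'$. So the gate is supported in $I\times I'$, and rule (G2) below follows. The other rules are immediate.

\begin{itemize}
\item[(G1)] Conjugation by $(x,y)\mapsto(ax+a',cy+c')$ turns $[\phi,\psi]$ into $[c\,\phi(\frac{\cdot-a'}a),a\,\psi(\frac{\cdot-c'}c)]$.
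\item[(G2)] If the gates $[\phi_i,\psi]$ fit disjoint vertical strips, their product is $[\sum\phi_i,\psi]$. If the gates $[\phi,\psi_i]$ fit disjoint horizontal strips, their product is $[\phi,\sum\psi_i]$.
\item[(G3)] $V_\chi[\phi,\psi]V_\chi^{-1}=[\phi+\chi,\psi]\,[\chi,\psi]^{-1}$.
\item[(G4)] If two diffeomorphisms $h,h'$ agree on $\supp g$, then $hgh^{-1}=h'gh'^{-1}$.
\end{itemize}

A function is \emph{antisymmetric} if it is a translate of an odd function. In this section $e$ denotes a sign $\pm1$.

\begin{lemma}\label{lem:fixed}
The following exist, with Gevrey controls and antisymmetric Gevrey profiles.
\begin{itemize}
\item[(a)] A word $\rho$ which equals $\Theta$ on $[-1,1]^2$.
\item[(b)] A pair $\phi,\psi$ such that, for $|t|\le1$, the gate $[t\phi,\psi]$ is the translation by $(0,t)$ on $[-1,1]^2$.
\item[(c)] A product $\kappa_0$ of two gates fitting $(-10,10)^2$, and $\eta\in(0,\frac1{10})$, such that
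\[
\kappa_0(x,e+t)=(1+x-et,\ e+ex)\qquad\text{for }|x|\le\eta,\ |t|\le3\eta .
\]
Moreover, for $|x|\le\eta$ the first coordinate of $\kappa_0(x,y)$ is less than $\frac32$, and it lies in $[1-\eta,1+\eta]$ only if $\bigl||y|-1\bigr|\le2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The linear horizontal and vertical shears generate $SL_2(\R)$. The commutators of one with the other generate a normal subgroup with abelian quotient, hence the whole group. Write $\Theta$ as a product of such commutators and their inverses, and cut off the linear functions symmetrically far from the origin.

(b) Take $\phi(x)=x$ on $[-2,2]$ and $\psi=1$ on $[-3,3]$.

(c) Let $\zeta$ be even and supported in $(-2,2)$, with $0\le\zeta\le\frac54$, with $\zeta(y)=2-|y|$ near $\pm1$, and with $\zeta\ne1$ at all points other than $\pm1$. Put $\psi_1(y)=\frac12(\zeta(y)-\zeta(y+4))$. Let $0\le\phi_1\le4$ be supported in $(-3,3)$ and equal to $4$ on $[-2,2]$. On $\{|x|\le1\}$ the gate $g_1=[\phi_1,\psi_1]^{-1}$ equals $U_\vartheta$, where
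\[
\vartheta(y)=\zeta(y)-\tfrac12\zeta(y+4)-\tfrac12\zeta(y-4).
\]
For small $\delta>0$ choose $\phi_2,\psi_2$ bounded by $\delta$ as follows. The function $\psi_2$ is odd, is supported in $(-2,2)$ and equals $\delta$ on $[\frac12,\frac32]$. The function $\phi_2$ is supported in $(1-2\delta,1+2\delta)$, vanishes near $1$, and satisfies $\phi_2(1-e\delta+s)=-es$ for small $s$.

The gate $g_2=[\phi_2,\psi_2]$ is supported in $\{|x-1|<3\delta\}$. On $\{|y-e|\le\frac14\}$ it is the vertical shear by $\phi_2(x)-\phi_2(x-e\delta)$, which equals $e(x-1)$ near $x=1$. This gives the formula for $\kappa_0=g_2g_1$ near $(0,e)$. For small $\delta$ the curve $x=\vartheta(y)$ meets $\supp g_2$ only where $g_2$ is a vertical shear. Hence the first coordinate of $\kappa_0(0,y)$ is $\vartheta(y)$ for all $y$. The remaining assertions follow by compactness.
\end{proof}

Let $\mathcal F$ be the finite set of controls and profiles just chosen. Suppose they are supported in $[-Y_0,Y_0]$ and bounded by $Y_0$. We fix
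\[
Y=4Y_0+10,\qquad\lambda_*=\eta/Y .
\]
A \emph{bump of scale $\Lambda$} is a function $af((\cdot-x_0)/s)$ with $f\in\mathcal F$, $|a|\le2$ and $s\ge1/\Lambda$.

\subsection{Folding}

A \emph{pattern} is a finite sequence $P=(l_1,\dots,l_n)$ in $(0,\lambda_*]$. Concatenation is written as a product. Put
\[
\lambda_P=l_1\cdots l_n,\quad
\Sigma_P=\Bigl\{\sum_{i=1}^ne_i\,l_1\cdots l_{i-1}:e_i=\pm1\Bigr\},\quad a_p(y)=p+\lambda_Py\quad(p\in\Sigma_P).
\]
For $n\ge1$ the $2^n$ intervals $a_p[-Y,Y]$ are disjoint and lie in $(-2,2)$. For $\psi$ supported in $(-Y,Y)$ let $\psi^P=\sum_p\psi\circ a_p^{-1}$. This operation preserves oddness, and $(\psi^{P'})^P=\psi^{PP'}$. For $g$ supported in $\R\times(-Y,Y)$ let $g^P$ be the product of its conjugates by the maps $\id\times a_p$. By (G1) and (G2),
\begin{equation}\label{eq:rep}
[\phi,\psi]^P=[\lambda_P\phi,\psi^P]\qquad\text{if $[\phi,\psi]$ fits }\R\times(-Y,Y).
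\end{equation}

Fix a nonempty pattern $P$ and $\lambda\in(0,\lambda_*]$. Put $Q=P\lambda$, $d=1/\lambda$, $\tau(x,y)=(x-d,y)$ and
\[
\kappa=\bigl(\diag(d,1)\,\kappa_0\,\diag(d,1)^{-1}\bigr)^P .
\]
This map is supported in $(-10d,10d)\times(-2,2)$. By Lemma \ref{lem:fixed}(c) it sends the band $\Pi=\{|x|\le Y\}$ into $\{x<\frac32d\}$. If $p\in\Sigma_Q$ has last digit $e$, then
\begin{equation}\label{eq:fold}
\kappa(x,\ p+\lambda_Qt)=(d+x-et,\ p+e\lambda_Qx)\qquad(|x|\le Y,\ |t|\le Y+5).
\end{equation}
Every point of $\Pi$ sent into $\{|x-d|\le4\}$ is of this form. Consequently, for odd $\phi$ supported in $(-Y,Y)$ with $\|\phi\|_0\le\lambda_Q$,
\begin{equation}\label{eq:conj}
\kappa V_\phi\kappa^{-1}=U_{-\phi^Q/\lambda_Q}\qquad\text{on }\{|x-d|\le4\}.
\end{equation}
Indeed, $V_\phi$ adds $\phi(x)/\lambda_Q$ to $t$ in \eqref{eq:fold}, which moves the image horizontally by $-\phi(ex)/\lambda_Q$. Off $\kappa(\Pi)$ both sides are the identity.

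We iterate \eqref{eq:conj}. Turning left and right alternately keeps the unwanted part of the support away from later folds.

\begin{lemma}\label{lem:fold}
Let $\psi$ be odd, supported in $(-Y,Y)$ and bounded by $1$. Let $l\ge1$ and $\sigma=-\lambda_Q^l\psi$. With $\Theta_e(x,y)=(ey,-ex)$ and $e_i=(-1)^i$, define
\[
u_1=\tau\,\kappa V_\sigma\kappa^{-1}V_\sigma^{-1}\,\tau^{-1},\qquad
u_{i+1}=(\tau\kappa\Theta_{e_i})\,u_i\,(\tau\kappa\Theta_{e_i})^{-1}.
\]
Then $u_l=U_{\psi^{Q^l}}$ on $\{|x|\le4\}$, and $u_i$ is supported in the disc of radius $(11+i)d$ about $0$.
\end{lemma}

\begin{proof}
The last assertion is clear from the support of $\kappa$. Put $\psi_i=\lambda_Q^{l-i}\psi^{Q^i}$. We prove for $i\le l$ that
\[
u_i=U_{\psi_i}\text{ on }\{|x|\le4\},\qquad \supp u_i\subset\{x<d/2,\ e_iy<d/2\}.
\]
For $i=1$, use \eqref{eq:conj} and the fact that $\kappa V_\sigma\kappa^{-1}V_\sigma^{-1}$ is supported in $(\Pi\cup\kappa\Pi)\cap\{|y|\le3\}$.

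Assume the claim for some $i<l$, and let $v=\Theta_{e_i}u_i\Theta_{e_i}^{-1}$. Since $\psi_i$ is odd, $v=V_{-\psi_i}$ on $\{|y|\le4\}$. Also $\supp v\subset\{x<d/2,\ e_{i+1}y<d/2\}$. The part of $\supp v$ in $\{|y|<2\}$ lies in $\Pi$, and $\kappa$ fixes the rest. This gives the claim about $\supp u_{i+1}$.

On $\{|x-d|\le4\}$ we have $\kappa v\kappa^{-1}=\kappa V_{-\psi_i}\kappa^{-1}$. For $|y|<2$ this holds because $\kappa$ preserves $\{|y|<2\}$, and for $|y|\ge2$ both sides are the identity. Now \eqref{eq:conj} completes the step.
\end{proof}

\subsection{Rewriting}

For a pattern $W$, possibly empty, call two numbers \emph{$W$-split} if they equal $a_p(s)$ and $a_p(s')$ for some $p\in\Sigma_W$ and $s,s'\in[-2,2]$ with $|s-s'|\ge1$.

\begin{proposition}\label{prop:rewrite}
There are absolute constants $\iota_0,C_0\ge1$ with the following property. Let $P,\lambda,Q$ be as above, let $k\ge1$, and put $K=100k/\lambda$ and $E=\diag(1,K^{-2})$. There is a list of $\iota_0$ types, depending only on $P,\lambda,k$, whose profiles have the form $\psi$ or $\psi^P$ with $\psi$ an antisymmetric bump of scale $K^2$ supported in $(-Y,Y)$, such that the following holds.

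Suppose that
\[
w=\prod_{\iota=1}^{\iota_0}[\Phi_\iota,\psi_\iota^{W_\iota}]^{\pm1},\qquad W_\iota\in\{Q^k,Q^{2k}\},
\]
is supported in $[-1,1]\times[-2,2]$. Suppose that $\psi_\iota$ is antisymmetric and supported in $(-Y,Y)$, that $\Phi_\iota$ is supported in $[-1,1]$, and that both are bounded by $1$. Then $EwE^{-1}=g_G\cdots g_1$ with $G\le C_0k$, where:
\begin{itemize}
\item[(i)] Each $g_i$ is a gate which fits $(-Y,Y)^2$ and whose type is on the list.
\item[(ii)] The control of $g_i$ is the sum of some of the following three terms: a bump of scale $K^2$; a function $K^{-1}\sigma(K\cdot)$ with $\sigma$ a translate of some $-\lambda_{W_\iota}\psi_\iota$; a function $K^{-1}\Phi_\iota(K\cdot)$. Only the last term depends on $\Phi$. The number $G$ and the types do not.
\item[(iii)] Let $z,z'\in[-1,1]\times[-2,2]$ have $W$-split heights, where $W$ is a prefix of $Q^{2k}$. Then for some $i<G$ the images of $Ez,Ez'$ under $g_i\cdots g_1$ have $W'$-split heights, where $W'$ is a prefix of $P$.
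\end{itemize}
\end{proposition}

\begin{proof}
Let $\Delta=\diag(1/K,K)$. We write $\Delta^{-1}w\Delta$ as a word and then conjugate it by $z\mapsto z/K$. This yields $EwE^{-1}$.

\emph{Building blocks.} Let $\rho_{a,c}$ be the conjugate of $\rho$ by $\diag(a,c)$. The word $\rho_{K,K}$ and the gate of Lemma \ref{lem:fixed}(b), dilated by $K$, give words of bounded length which agree on $[-K/2,K/2]^2$ with $\Theta^{\pm1}$, with $\tau^{\pm1}$, or with any vertical translation of length at most $1$. The word
\[
\tilde\Delta=\rho_{K,2K}^{-1}\,\rho_{K,2}
\]
equals $\Delta$ on $[-K,K]\times[-2,2]$. Its inverse therefore equals $\Delta^{-1}$ on $[-1,1]\times[-2K,2K]$. By (G4),
\[
\kappa=\tilde\Delta^{-1}(\Delta\kappa\Delta^{-1})\tilde\Delta,\qquad \Delta^{-1}w\Delta=\tilde\Delta^{-1}w\tilde\Delta .
\]
We always use the first formula to spell $\kappa$. Its middle factor consists of two gates. After the final conjugation by $z\mapsto z/K$, their profiles are $(dK^{-2}f)^P$ with $f\in\mathcal F$, by \eqref{eq:rep}. All other profiles and all controls of the building blocks become bumps of scale $K^2$. All these functions are supported in $[-2Y_0,2Y_0]$ and bounded by $2Y_0$. The list consists of these profiles with both signs, so its length is an absolute constant.

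\emph{The factors of $w$.} Apply Lemma \ref{lem:fold} to the odd translate of $\psi_\iota$, with $l=k$ or $2k$, and conjugate by a vertical translation of length at most $\lambda_{W_\iota}Y\le1$. We get a map $u$ equal to $U_{\psi_\iota^{W_\iota}}$ on $\{|x|\le4\}$. All supports arising in this process lie in $[-K/2,K/2]^2$. So by (G4) the affine maps may be replaced by the words above. The factor $V_\sigma\kappa^{-1}V_\sigma^{-1}$ is a word by (G3). Thus $u$ is a word of length $O(k)$. By (G4) again,
\[
[\Phi_\iota,\psi_\iota^{W_\iota}]=(V_{\Phi_\iota}uV_{\Phi_\iota}^{-1})\,u^{-1}.
\]
By (G3) this is a word of length $O(k)$. Rule (G3) creates no new profiles. Its two uses add $\sigma$ and $\Phi_\iota$ to some controls, which gives (ii). After the final conjugation these added terms are supported in $[-1,1]$ and bounded by $1$, which gives (i).

\emph{Reading digits.} Let $\mathcal R$ be the word $(\Theta\kappa^{-1}\tau^{-1}\tilde\Delta^{-1}\tilde\Delta)^{2k+1}$, spelled with the building blocks and without cancellation. Our word for $\Delta^{-1}w\Delta$ is
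\[
\tilde\Delta^{-1}\,w\,\mathcal R^{-1}\mathcal R\,\tilde\Delta,
\]
with $w$ spelled as above. The first factor to act takes $\Delta^{-1}z$ to $z$. By \eqref{eq:fold}, for $p\in\Sigma_Q$ and $|x|,|s|\le2$, the map $\Theta\kappa^{-1}\tau^{-1}$ sends $(x,a_p(s))$ to a point $(x',es)$ with $|x'|\le2$, where $e$ is the last digit of $p$. So it turns $QW''$-split heights into $W''$-split heights.

Write $W=Q^aW'$, where $a\le2k$ and $W'$ is a prefix of $P$. After $a$ blocks of $\mathcal R$ the heights are $W'$-split. The next factor $\tilde\Delta$ multiplies them by $K$, and the final conjugation divides them by $K$. This proves (iii).
\end{proof}

\section{Topological slow entropy for a model diffeomorphism}\label{sec:model}

\subsection{The construction}

Fix an integer $C_1\ge10YC_0$. The parameters are integers $k_j\ge2$, integers $L_j\ge C_1k_j$ and numbers $\lambda_j\in(0,\lambda_*]$. We use the notation of Section \ref{sub:rot} and put
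\[
P_0=(\lambda_*),\quad P_{j+1}=(P_j\lambda_j)^{k_j},\quad K_j=100k_j/\lambda_j,\quad c_j=-\log\lambda_{P_j}.
\]
Let $n_j$ be the length of $P_j$, so that $n_{j+1}=k_j(n_j+1)$ and $c_{j+1}\ge2c_j$. We always assume
\begin{equation}\label{eq:hyp}
\log(K_jL_j)=o(c_j).
\end{equation}
From now on constants may depend on the parameter sequences.

Let $(\psi_{j,\iota},\pm)$ be the list of Proposition \ref{prop:rewrite} for $P_j,\lambda_j,k_j$. For a tuple $\Phi=(\Phi_\iota)$ put
\[
w_j(\Phi)=\prod_{\iota=1}^{\iota_0}\bigl[\Phi_\iota,\ \alpha_j\psi_{j,\iota}^{P_j}\bigr]^{\pm1}.
\]
Call $\Phi$ \emph{allowed at level $j$} if its entries are supported in $[-1,1]$ and bounded by $1$, and $w_j(\Phi)$ is supported in $[-1,1]\times[-2,2]$. This condition is closed, and $\Phi=0$ satisfies it.

Let $\Phi$ be allowed at level $j+1$. The profiles of $w_{j+1}(\Phi)$ are bumps repeated along $P_{j+1}$ or $P_{j+1}P_{j+1}$. So Proposition \ref{prop:rewrite} applies with $P_j,\lambda_j,k_j$ and gives gates $g_1,\dots,g_G$, with controls $\phi_i$.

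Cut $[-Y,Y)$, starting from the left, into \emph{cells} of length $2Y\alpha_j$, the last one being shorter. The $G$ consecutive cells beginning with the one that contains $0$ are called \emph{active}. By the choice of $C_1$ they lie in $(-1,1)$. Let $\chi_i$ be the increasing affine map of $[-Y,Y)$ onto the $i$-th active cell, and conjugate $g_i^{P_j}$ by $\chi_i\times\id$. By (G1), (G2) and \eqref{eq:rep}, the product of these maps is $w_j(\mathcal A_j\Phi)$, where
\[
(\mathcal A_j\Phi)_\iota=\lambda_{P_j}\sum_{g_i\text{ of type }\iota}\phi_i\circ\chi_i^{-1}.
\]
The tuple $\mathcal A_j\Phi$ is allowed at level $j$, and the gates of $w_j(\mathcal A_j\Phi)$ fit $(-1,1)\times(-2,2)$.

\subsubsection{Norm estimates}

Put $\Phi_j^{[J]}=\mathcal A_j\cdots\mathcal A_{J-1}0$ for $j<J$, and $\Phi_j^{[J]}=0$ for $j\ge J$.

\begin{lemma}\label{lem:conv}
As $J\to\infty$, the tuples $\Phi_j^{[J]}$ converge in $C^\infty$ to tuples $\Phi_j=\mathcal A_j\Phi_{j+1}$. For $j\le J$,
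\[
\|\Phi_j^{[J]}\|_{C^r}\le C_r,\qquad\|\Phi_j-\Phi_j^{[J]}\|_{C^r}\le C_re^{-c_J/2}.
\]
\end{lemma}

\begin{proof}
Fix $r$. The functions $\sigma$ in Proposition \ref{prop:rewrite}(ii) have $C^r$ norm at most $C_re^{-c_{j+1}}K_{j+1}^{2r}$, which is bounded by \eqref{eq:hyp}. Hence $\|\mathcal A_j0\|_{C^r}$ and the $C^r$ Lipschitz constant of the affine map $\mathcal A_j$ are both at most $\eta_j=C_re^{-c_j}(K_j^2L_j)^r$. By \eqref{eq:hyp}, $\eta_j\le e^{-c_j/2}$ for large $j$. Finally, $\|\Phi_j^{[J+1]}-\Phi_j^{[J]}\|_{C^r}\le\eta_j\cdots\eta_J$.
\end{proof}

\subsubsection{Return maps}

We move all levels to the cylinder $\T\times\R$. Put $X_j=[0,\beta_j)\times\R$. Define sets of affine maps by $\Omega_0=\{\id\}$ and
\[
\Omega_{j+1}=\{y\mapsto\omega(a_p(K_j^{-2}y)):\ \omega\in\Omega_j,\ p\in\Sigma_{P_j}\}.
\]
The sets $B_j=\bigcup_{\omega\in\Omega_j}\omega[-2,2]$ are disjoint unions of intervals. They decrease, and their lengths tend to $0$. Let $\chi\colon[-Y,Y)\to[0,\beta_j)$ be the increasing affine bijection. Let $\bar w_j$ be the product of the conjugates of $w_j(\Phi_j)$ by the maps $\chi\times\omega$, $\omega\in\Omega_j$. The cells become vertical strips in $X_j$ of width $\beta_{j+1}$. The first of them is $X_{j+1}$, and $\bar w_j$ preserves each of them. The \emph{model} is
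\[
F=R_\alpha\bar w_0 .
\]
Define $F^{[J]}$ in the same way from the $\Phi_j^{[J]}$. These maps equal $R_\alpha$ for $|y|\ge2$, so they act on $M$. By Lemma \ref{lem:conv},
\begin{equation}\label{eq:trunc}
d_{C^r}(F,F^{[J]})\le C_re^{-c_J/2}.
\end{equation}

\begin{lemma}\label{lem:return}
Every orbit of $F$ meets $X_j$ in both time directions. The first return map $F_j$ to $X_j$ is $\bar w_j$ followed by the translation $x\mapsto x+\beta_{j+1}$ modulo $\beta_j$. The return time is $q_j-q_{j-1}$ if this translation wraps around, and $q_j$ otherwise. The same holds for $F^{[J]}$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Assume it for $j$. Under $F_j$ orbits advance from cell to cell. A point of $X_{j+1}$ passes through the active cells in order, and so undergoes the copies of $g_1,\dots,g_G$. By Proposition \ref{prop:rewrite} their total effect is $\bar w_{j+1}$. Since $L_j\beta_{j+1}=\beta_j+\beta_{j+2}$, the point comes back to $X_{j+1}$ translated by $\beta_{j+2}$ modulo $\beta_{j+1}$. This takes $L_j-1$ steps if that translation wraps around, and $L_j$ steps otherwise. Exactly one of the steps wraps around in $X_j$, which gives the return times.
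\end{proof}

\begin{lemma}\label{lem:lin}
Each $F^{[J]}$ is conjugate to $R_\alpha$ in $\mathrm{Diff}^\infty(M,\mu)$, so $F$ is an Anosov--Katok diffeomorphism. Moreover, let $j\ge0$ and $O=\R\setminus B_j$. There is a smooth area-preserving embedding $H$ of $\T\times O$, with $FH=HR_\alpha$, which is the identity on $[0,\beta_j)\times O$. Its image is the union of the $F$-orbits of that set.
\end{lemma}

\begin{proof}
On $[0,\beta_j)\times O$ we have $\bar w_j=\id$. So $F$ and $R_\alpha=F^{[0]}$ have the same return map and the same return times there. Hence $H(R_\alpha^sz)=F^sz$, for $z$ in this set, defines an injective map with $FH=HR_\alpha$. Every $R_\alpha$-orbit in $\T\times O$ meets the open set $(0,\beta_j)\times O$. Thus locally $H=F^sR_\alpha^{-s}$, and $H$ is smooth and preserves area. For $F^{[J]}$ the same argument applies with $j=J$ and $O=\R$. In that case $H$ is onto and is the identity for $|y|\ge2$.
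\end{proof}

\subsection{Lower bounds for separated sets}

Let $Z_j$ be the set of points $z$ with the following property: for each $i\le j$, the first of the points $z,F^{-1}z,F^{-2}z,\dots$ that lies in $X_i$ is in an active cell and has height in $B_i$. The sets $Z_j$ decrease.

\begin{lemma}\label{lem:sep}
There is $\e_0>0$ such that for each $j$ there are $2^{n_j}$ points with the following property. For any two of them, $z$ and $z'$, there is $s\in[0,q_j)$ with $F^sz,F^sz'\in Z_j$ and $d(F^sz,F^sz')>\e_0$.
\end{lemma}

\begin{proof}
Call a pair \emph{good at level $i$} if both points lie in one active cell of $X_i$ and have heights $\omega(y),\omega(y')$, where $\omega\in\Omega_i$ and $y,y'$ are $W$-split for a prefix $W$ of $P_iP_i$. Fix $\omega\in\Omega_j$ and $x_0$ in an active cell of $X_j$. Any two of the points $(x_0,\omega(p))$, $p\in\Sigma_{P_j}$, form a good pair at level $j$: let $W$ correspond to their common initial digits.

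Take a good pair at level $i\ge1$, and write $\omega=\omega'\circ a_p\circ K_{i-1}^{-2}$. The two points pass through the active cells of $X_{i-1}$ at the same times. By Proposition \ref{prop:rewrite}(iii), in one of these cells they have heights $\omega'(a_p(y_1))$ and $\omega'(a_p(y_1'))$, where $y_1,y_1'$ are $W'$-split for a prefix $W'$ of $P_{i-1}$. Then $a_p(y_1),a_p(y_1')$ are $P_{i-1}W'$-split. So the pair becomes good at level $i-1$ before it returns to $X_i$.

Repeating this, we reach a good pair at level $0$ in fewer than $q_j$ iterates. By construction it lies in $Z_j$. Its heights differ by at least $\lambda_*^2$.
\end{proof}

\subsection{Parameter growth}\label{sub:par}

Put $\theta_-=1/(2C_1)$, and let $b$ be as in Theorem \ref{A}. Then $b(m)/\log m$ has a limit in $[0,\infty]$. The limit $0$ is treated in Section \ref{sub:slow}. In the other cases we choose parameters satisfying \eqref{eq:hyp}, a constant $c>0$ and an infinite set $\cS$ of levels such that
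\begin{equation}\label{eq:special}
k_j=2,\qquad n_j\ge c\,b(q_j),\qquad \frac{\log L_j}{\log q_j}\to\infty\qquad(j\in\cS).
\end{equation}

\paragraph{The polynomial case.} If the limit is finite and positive, we may assume $b(m)=1+\log m$. Let $\cS$ be the set of powers of $2$. Put $s_j=\sqrt j$ for $j\in\cS$ and $s_j=1$ otherwise, and
\[
k_j=2,\qquad\lambda_j=\lambda_*\exp(-2^j),\qquad L_j=\lceil2C_1\exp(s_j2^j)\rceil .
\]
Then $n_j\asymp2^j$ and $c_j\asymp(j+1)2^j$. Moreover $\log q_j\ge2^{j-1}$ for $j\ge1$, and $\log q_j=O(2^j)$ for $j\in\cS$. This gives \eqref{eq:hyp} and \eqref{eq:special}.

\paragraph{The superpolynomial case.} If the limit is infinite, put $\lambda_j=\lambda_*$, so that $c_j\asymp n_j$. Define $k_j$, $L_j$ and $\cS$ inductively.
\begin{itemize}
\item If $n_j\ge b(q_j)$, put $j$ into $\cS$. Let $k_j=2$ and $L_j=2C_1q_j^{s_j}$, where $s_j=2+\lfloor\sqrt{b(q_j)/\log(2q_j)}\rfloor$.
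\item Otherwise let $k_j$ be the least $k\ge2$ such that $kn_j\ge b(C_1kq_j)$ or $k\ge2^{\sqrt{n_j}}$. Let $L_j=C_1k_j$.
\end{itemize}

\begin{lemma}\label{lem:par}
In the superpolynomial case $\cS$ is infinite, \eqref{eq:hyp} and \eqref{eq:special} hold, and
\[
n_j\min(k_j,m/q_j)\le Cb(m)\qquad\text{for all }m\ge q_j .
\]
\end{lemma}

\begin{proof}
We have $\log L_j=o(b(q_j))=o(n_j)$ on $\cS$, and $\log L_j=O(\sqrt{n_j})$ off $\cS$. This gives \eqref{eq:hyp}.

If $j\notin\cS$ and $k_jn_j\ge b(C_1k_jq_j)$, then $j+1\in\cS$. So if $\cS$ were finite, we would have $k_j\ge2^{\sqrt{n_j}}$ for all large $j$. As $n_{j+1},q_{j+1}\ge k_j$, this gives $\log^*q_j\ge j-C$. Also $q_{j+1}/n_{j+1}\le C_1q_j/n_j$ for large $j$. Hence
\[
b(q_j)\le q_j\theta_-^{\,j-C}\le C'2^{-j}n_j ,
\]
so that all large $j$ lie in $\cS$, a contradiction. Thus $\cS$ is infinite, and \eqref{eq:special} holds because $s_j\to\infty$.

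For $j\notin\cS$, minimality gives $k_jn_j\le2b(C_1k_jq_j)\le2C_1b(k_jq_j)$, and so $n_{j+1}\le4C_1b(q_{j+1})$. For large $j\in\cS$ we have $n_{j+1}\le3n_j$ and $b(q_{j+1})\ge b(q_j^3)\ge3b(q_j)$, since $b(m)/\log m$ is eventually nondecreasing. Therefore $n_j/b(q_j)$ is bounded, and $k_jn_j\le Cb(k_jq_j)$ for every $j$. The last assertion follows from the monotonicity of $b(m)/m$ when $m\le k_jq_j$, and from that of $b$ otherwise.
\end{proof}

\subsection{Upper bounds for covering sets}

By Lemma \ref{lem:grid} it suffices to bound $\I$. We do this for $F$ together with certain conjugates of $F$ that are needed later.

Let $g$ be an area-preserving diffeomorphism of $[0,1]\times[-3,3]$ such that $g^{\pm1}$ are Gevrey. On the torus, heights are taken modulo $6$. Assume that $g$ is the identity near $x\in\{0,\frac12,1\}$ and, unless $M$ is the torus, near $y=\pm3$. Let $g_j$ be its conjugate by $\diag(\beta_j,1)$, extended by the identity outside $X_j$.

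For large $j\in\cS$, the support of $g_j$ misses the active cells and the points that wrap around. So the sets $F^s(\supp g_j)$, $0\le s<q_j$, are disjoint, and $F^{q_j}=R_{\beta_{j+1}}$ on $\supp g_j$. Put
\[
\hat g_j=\prod_{0\le s<q_j}F^sg_jF^{-s},\qquad p_j=g_jR_{\beta_{j+1}}g_j^{-1}R_{\beta_{j+1}}^{-1}.
\]
All but two factors cancel in $\hat g_j\,(F\hat g_jF^{-1})^{-1}$, and we get
\begin{equation}\label{eq:plug}
\hat g_jF\hat g_j^{-1}=p_jF,\qquad d_{C^r}(p_j,\id)\le C_{g,r}\,q_j^r/L_j .
\end{equation}
By \eqref{eq:special} these conjugates tend to $F$ along $\cS$.

\begin{proposition}\label{prop:upper}
There is $C_2$, independent of $g$, such that $\I(\hat g_jF^m\hat g_j^{-1})\le C_ge^{C_2b(m)}$ for all $m\ge1$ and all large $j\in\cS$. In particular $\I(F^m)\le Ce^{C_2b(m)}$.
\end{proposition}

The proof uses two lemmas, and the fact that smooth maps which agree on a set have equal derivatives almost everywhere on it.

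\begin{lemma}\label{lem:formula}
For each $m\ge2$ there is a finite family $\mathcal W(m)$ of maps such that, for $|a|\le m$, the map $F^a$ agrees at each point with a member of $\mathcal W(m)$. Each member is a composition of rotations and of maps $\bar w_i^{\pm1}$ with $q_i\le2m$, the index $i$ occurring at most $C\min(k_i,m/q_i)$ times. In the polynomial case $\#\mathcal W(m)\le m^C$. Moreover,
\begin{equation}\label{eq:DF}
\log\|DF^a\|_0\le C\sum_{q_i\le2m}c_i\min(k_i,m/q_i).
\end{equation}
The same holds for $F^{[J]}$, uniformly in $J$.
\end{lemma}

\begin{proof}
By taking inverses we may assume $a\ge1$. Let $j$ be the largest index such that the segment $z,\dots,F^az$ visits $X_j$ at least twice. Cut the segment at its first and last visits to each $X_i$, $i\le j$. We obtain runs of iterates of $F_0,F_1,\dots,F_j,\dots,F_1,F_0$.

By Lemma \ref{lem:return}, a run of level $i$ has at most $\min(2L_i,2m/q_i)$ steps and uses each active cell at most twice. Its other steps are translations. This proves the first assertion. If all $k_i$ equal $2$, a run is described by a bounded number of translations, with $O(\min(L_i,m))$ choices for each. Since $\prod_{i<j}L_i\le q_j^2\le4m^2$, there are at most $m^C$ compositions.

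Finally, $\bar w_i$ is a product of $\iota_0$ gates by (G1) and (G2). Their controls and profiles have derivatives at most $e^{Cc_i}$, by Lemma \ref{lem:conv} and because $\sum_{l\le i}(c_l+\log K_lL_l)\le Cc_i$. This gives \eqref{eq:DF}.
\end{proof}

In the polynomial case \eqref{eq:DF} is too weak, and we count pieces of curves as in \cite{Y}. An \emph{$r$-arc} is a curve on $[0,1]$ whose coordinates have derivatives of orders $1,\dots,r$ bounded by $1$. Let $\nu_r(f)$ be the least $n$ such that, for every $r$-arc $\gamma$, the curve $f\circ\gamma$ can be cut into at most $n$ pieces which are $r$-arcs after affine reparametrization. Then $\nu_r$ is submultiplicative and equals $1$ on rotations. Integrating the lengths of the images of horizontal and vertical segments gives $\I(f)\le C\nu_r(f)$.

\begin{lemma}\label{lem:yomdin}
Let $\Lambda\ge1$. A shear of $M$ whose function is the periodic extension of a sum of $n$ bumps of scale $\Lambda$ satisfies $\nu_r\le e^{Cr^2}n^2\Lambda^{1/r}$. Also $\nu_r(g_j^{\pm1})\le e^{C_gr^2}q_j^{1/r}$.
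\end{lemma}

\begin{proof}
Let $u\colon[0,1]\to\R$ satisfy $\|u^{(r)}\|_0\le\Lambda$. We claim that $[0,1]$ can be cut into $Cr^3\Lambda^{1/r}$ intervals such that, on each one, either $|u|\ge Y$ or the reparametrized $u$ has derivatives of orders $1,\dots,r$ bounded by $1$.

After cutting into $\lceil\Lambda^{1/r}\rceil$ pieces we may assume $\|u^{(r)}\|_0\le1$. Then $u$ is within $C^r$ distance $1$ of its Taylor polynomial $p$ of degree less than $r$. Cut at the at most $2r$ isolated solutions of $|p|=Y+1$. On a piece where $|p|\le Y+1$, Markov's inequality bounds the $s$-th derivative of the reparametrized $p$ by $(Y+1)(2r^2)^s$. Cutting this piece into $Cr^2$ equal parts proves the claim.

Apply the claim to the argument of each bump along an $r$-arc, which meets only a bounded number of periods. Take the common refinement. On each piece, Fa\`a di Bruno's formula and the Gevrey bounds show that the sheared arc has derivatives at most $ne^{Cr^2}$. One more subdivision finishes the proof. For $g_j^{\pm1}$ apply the claim to $x/\beta_j$ and argue in the same way.
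\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By \eqref{eq:plug} we may assume that $m$ is large in terms of $g$. At each point $\hat g_jF^m\hat g_j^{-1}$ agrees with one of at most $4m^2$ maps
\[
\Xi=F^ag'F^{a'}g''F^{a''},\qquad|a|,|a'|,|a''|\le2m .
\]
For $m>q_j$ this follows from the definition of $\hat g_j$, with $g',g''\in\{\id,g_j^{\pm1}\}$. For $m\le q_j$ it follows from \eqref{eq:plug}, with $g'\in\{\id,p_j\}$ and $g''=\id$, because points of $\supp p_j$ need $q_j$ iterates to return to $X_j$. In both cases $g'$ and $g''$ have $C^2$ norm at most $m^3$. As $\log m\le Cb(m)$, it is enough to prove $\I(\Xi)\le e^{Cb(m)}$.

\emph{The superpolynomial case.} Here $c_i\asymp n_i$ and $\sum_{l<i}n_lk_l\le2n_i$. By Lemma \ref{lem:par}, the right side of \eqref{eq:DF} is at most $Cb(m)$. So even $\|D\Xi\|_0\le e^{Cb(m)}$.

\emph{The polynomial case.} Put $\ell=\log m$. The levels that occur in $\mathcal W(2m)$ satisfy $2^i\le C\ell$. By \eqref{eq:DF} and the chain rule, the iterates of $F$ and of any $F^{[J]}$ of order at most $2m$ in absolute value have $C^2$ norm at most $e^{C\ell\log\ell}$.

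Let $J$ be the least integer with $2^J\ge\ell^{1.1}$. Form $\Xi'$ from $\Xi$ by replacing $F$ with $F^{[J]}$ and, if $j\ge J$, replacing $p_j$ with the identity. Note that $j\ge J$ forces $m\le q_j$. By \eqref{eq:trunc} and \eqref{eq:plug}, each replaced factor changes by at most $\exp(-\ell^{1.1})$ in $C^1$. Replacing the factors one at a time, we get
\[
d_{C^1}(\Xi,\Xi')\le\exp(C\ell\log\ell-\ell^{1.1})\le1 .
\]

It remains to bound $\I(\Xi')$. Consider the gates of $\bar w_i$ for $F^{[J]}$. Their profiles are sums of at most $2^{Cn_i}$ bumps. Each level has a bounded number of active cells, so by Proposition \ref{prop:rewrite}(ii) their controls are sums of at most $C^J$ bumps. All these bumps have scale $e^{Cc_J}\le\exp(\ell^{1.15})$. The same number bounds $q_j$ for $j<J$. With $r=\lceil\ell^{0.2}\rceil$, Lemma \ref{lem:yomdin} gives
\[
\log\nu_r(\bar w_i^{\pm1})\le C(2^i+\ell^{0.95}),\qquad \nu_r(g_j^{\pm1})\le m,\quad\nu_r(p_j)\le m^2\quad(j<J).
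\]
A member of $\mathcal W(2m)$ contains each $\bar w_i^{\pm1}$ a bounded number of times, and only for $2^i\le C\ell$. So it satisfies $\log\nu_r\le C(\ell+\ell^{0.95}\log\ell)\le C'\ell$. Thus $\Xi'$ agrees at each point with one of $m^C$ maps, each having $\nu_r\le m^C$. Hence $\I(\Xi')\le m^{C'}$.
\end{proof}

\section{Slow entropy for weakly mixing diffeomorphisms}\label{sec:wm}

\subsection{Construction of the conjugation maps}

Let $F$ be the model for one of the two cases of Section \ref{sub:par}. Enlarge $C_2$ so that $m^2\le e^{C_2b(m)}$ for all $m$. A sequence $h_j\in\mathrm{Diff}^\infty(M,\mu)$, indexed by the large $j\in\cS$, is \emph{admissible} if:
\begin{itemize}
\item[(a)] each $h_j$ fixes some $Z_i$ pointwise;
\item[(b)] $h_jFh_j^{-1}\to F$ in $C^\infty$;
\item[(c)] $\sup_{j,m}e^{-C_2b(m)}\,\I(h_jF^mh_j^{-1})<\infty$.
\end{itemize}

In the next two lemmas $f\colon M\to\mathbb C$ is continuous with $\int f\,d\mu=0$ and $|f|\le1$. The number $\e>0$ is small, and the constants in $O(\e)$ are absolute. We write $A_n^Tf=\frac1n\sum_{s<n}f\circ T^s$.

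Choose $i$ such that $B_i$ has length less than $\e$, and let $H$ be the corresponding embedding from Lemma \ref{lem:lin}. Let $O'\subset(-3,3)\setminus B_i$ be a finite union of disjoint compact intervals of total length greater than $6-2\e$. For $y\in O'$ put $\bar f(y)=\int_\T f(H(x,y))\,dx$. Since $H$ preserves area, $\int_{O'}\bar f=O(\e)$.

\begin{lemma}\label{lem:erg}
There is an admissible sequence such that, for large $j$, the map $F'=h_jFh_j^{-1}$ satisfies $\inf_n\|A_n^{F'}f\|_{L^1}=O(\e)$. On the torus also $\inf_n\|A_n^{F'}f\|_0=O(\e)$.
\end{lemma}

\begin{proof}
We choose $g$ as in Proposition \ref{prop:upper}, prescribing the height of $g(x,y)$ when $x$ is at distance at least $\e$ from $\frac14\Z$. On the torus it is $y+12x$ modulo $6$, which a vertical shear achieves. Otherwise it is $12x-3$ modulo $6$ for $|y|\le3-\e$, which is achieved by a quasi-rotation (Lemma \ref{lem:quasi}) in each of the halves $x<\frac12$ and $x>\frac12$. The map $h_j=\hat g_j$ fixes $Z_j$ pointwise. The sequence is admissible by \eqref{eq:plug} and Proposition \ref{prop:upper}.

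Since $\alpha$ is irrational, $f_j=A_{q_j}^Ff$ converges to $\bar f(y)$ uniformly on $[0,\beta_i)\times O'$. If $z\in X_j$ has return time $q_j$, the average of $f\circ h_j$ over $z,\dots,F^{q_j-1}z$ is $f_j(g_jz)$.

Consider an $F$-orbit between two consecutive visits to $X_{j+1}$. Unless $M$ is the torus, assume that it lies in the invariant set $\{|y|\le3-\e\}$. On each side of the active cells, its visits $z$ to $X_j$ have constant height, and $x/\beta_j$ advances in steps of $\alpha_j\to0$. The active cells shrink to $x/\beta_j=\frac12$. So, apart from a proportion $O(\e)$ of the visits, the heights of the points $g_jz$ run through two arithmetic progressions of step $12\alpha_j$, each filling $[-3,3]$. The average of $f\circ h_j$ over this piece of orbit is therefore a Riemann sum for $\frac16\int_{O'}\bar f$, up to $O(\e)$. For large $j$ it is $O(\e)$, uniformly in the orbit. The lemma follows, since $(A_n^{F'}f)\circ h_j=A_n^F(f\circ h_j)$.
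\end{proof}

\begin{lemma}\label{lem:mix}
There is an admissible sequence such that, for large $j$, the map $F'=h_jFh_j^{-1}$ satisfies
\[
\inf_{m\ge1}|\langle f\circ F'^m,f\rangle|\le\inf_n\|A_n^Ff\|_{L^1}+O(\e).
\]
\end{lemma}

\begin{proof}
Let $y\mapsto y^*$ exchange the two halves of each component of $O'$ by translations. Write $\tilde f=f\circ H=\sum_lf_l(y)e^{2\pi ilx}$ on $\T\times O'$. For real $\xi$,
\[
\int_{\T\times O'}\tilde f\bigl(x+\xi(y^{*2}-y^2),y^*\bigr)\overline{\tilde f(x,y)}\,d\mu
=\frac16\sum_l\int_{O'}f_l(y^*)\overline{f_l(y)}\,e^{2\pi il\xi(y^{*2}-y^2)}\,dy .
\]
The term $l=0$ has modulus at most $\frac16\int_{O'}|\bar f|\le\inf_n\|A_n^Ff\|_{L^1}$. On each half, $y^{*2}-y^2$ is affine and not constant. By the Riemann--Lebesgue lemma and dominated convergence we can fix $\xi$ so that the other terms contribute less than $\e$.

Let $\varphi_j$ act as the rescaled quasi-rotation of Lemma \ref{lem:quasi} on each rectangle $[s/q_j,(s+1)/q_j]\times I$, where $I$ is a component of $O'$. Put $U(x,y)=(x+\xi y^2,y)$ and $G_j=U\varphi_jU^{-1}$. Let $h_j=HG_jH^{-1}$ on the invariant set $H(\T\times O')$, and $h_j=\id$ elsewhere.

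Then $h_j$ fixes $Z_i$ pointwise, and (b) follows from \eqref{eq:AbC} and \eqref{eq:special}. The derivative of $G_jR_{m\alpha}G_j^{-1}$ is bounded for $m\le q_j$, by \eqref{eq:AbC}. For $m\ge q_j$ it is $O(q_j^2)=O(m^2)$. Together with the bound on $\I(F^m)$ this gives (c).

For $t=1/(2q_j)$ we have, outside a set of measure $O(\e)$,
\[
G_jR_tG_j^{-1}(x,y)=\bigl(x+\xi(y^{*2}-y^2)+O(1/q_j),\ y^*\bigr).
\]
Choose $m$ with $m\alpha$ sufficiently close to $t$ modulo $1$, and use the uniform continuity of $\tilde f$.
\end{proof}

\subsection{Polynomial and faster scales}

\begin{theorem}\label{thm:fast}
Theorem \ref{A} holds if $\lim b(m)/\log m>0$.
\end{theorem}

\begin{proof}
Choose $C_3>C_2$ such that $\I(F^m)<e^{C_3b(m)}$ for all $m\ge1$. Let $\mathcal C$ be the set of maps $T=hFh^{-1}$ such that $h\in\mathrm{Diff}^\infty(M,\mu)$ fixes some $Z_i$ pointwise and $\I(T^m)<e^{C_3b(m)}$ for all $m\ge1$. Its $C^\infty$ closure $\overline{\mathcal C}$ is a nonempty Baire space. By Lemma \ref{lem:lin} it consists of limits of conjugates of $R_\alpha$. Its elements satisfy $\I(T^m)\le e^{C_3b(m)}$, so $\uent_b(T)<\infty$ by Lemma \ref{lem:grid}.

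Let $T=hFh^{-1}\in\mathcal C$ and let $(h_j)$ be admissible. Then $hh_jF(hh_j)^{-1}$ tends to $T$, and it lies in $\mathcal C$ for large $j$. Indeed, by (c) and $C_3>C_2$, the required inequality holds for all $m$ beyond a bound independent of $j$. For the finitely many other $m$ it follows from (b).

Consider the following open conditions on $T\in\overline{\mathcal C}$, for given $j_0$, $f$ and $\e$.
\begin{itemize}
\item[(1)] For some $j\in\cS$ with $j\ge j_0$ there are $2^{n_j}$ points at mutual $d^T_{q_j}$-distance greater than $\e_0$.
\item[(2)] $|\langle f\circ T^m,f\rangle|<\e$ for some $m\ge1$.
\item[(3)] If $M$ is the torus, $\|A_n^Tf\|_0<\e$ for some $n$.
\end{itemize}
Condition (1) holds on all of $\mathcal C$, by Lemma \ref{lem:sep}. Condition (3) is dense, by Lemma \ref{lem:erg} applied to $f\circ h$. For (2), the same application gives a nearby $h'Fh'^{-1}\in\mathcal C$ for which $\inf_n\|A^F_n(f\circ h')\|_{L^1}$ is as small as we wish. Lemma \ref{lem:mix}, applied to $f\circ h'$, then shows that (2) is dense.

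By Baire's theorem some $T$ satisfies all these conditions for all $j_0$, all rational $\e>0$ and a countable dense set of continuous $f$ of mean zero. By (2), $T$ has no nonzero eigenfunction of mean zero, so it is weakly mixing. By (3) it is uniquely ergodic on the torus. By (1) and \eqref{eq:special}, $\uent_b(T)\ge c\log2>0$.
\end{proof}

\subsection{Subpolynomial scales}\label{sub:slow}

Here the model is not needed. We use the separation mechanism of \cite[Section 3]{BKW}.

\begin{theorem}\label{thm:slow}
Theorem \ref{A} holds if $\lim b(m)/\log m=0$.
\end{theorem}

\begin{proof}
Let $L_j\ge3$ be the least integer with $b(L_j)\ge\log q_j$, and put $F=R_\alpha$. Then $\log L_j/\log q_j\to\infty$. Since $b(m)/\log m$ is eventually nonincreasing, for large $j$ we have
\[
b(q_{j+1})\le2b(L_j)\le4\log q_j,\qquad \log q_j\le2b(m)\quad\text{for }m\ge\sqrt{L_j}.
\]
Let $G_j$ be any area-preserving sequence as in \eqref{eq:AbC}. Then $G_jFG_j^{-1}\to F$. The derivative of $G_jF^mG_j^{-1}$ is bounded for $m\le\sqrt{L_j}$, and is $O(q_j^4)=O(e^{8b(m)})$ for larger $m$.

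Let $\mathcal C$ be the set of maps $T=hFh^{-1}$ with $\|DT^m\|_0<e^{9b(m)}$ for all $m\ge1$. Here $h\in\mathrm{Diff}^\infty(M,\mu)$ is the identity near $y=\pm3$, unless $M$ is the torus. By \eqref{eq:lip}, $\uent_b$ is finite on $\overline{\mathcal C}$. As in the previous proof, $hG_jF(hG_j)^{-1}$ tends to $T$ and lies in $\mathcal C$ for large $j$, provided the $G_j$ satisfy the same boundary condition.

Lemma \ref{lem:mix} and its proof remain valid with $H=\id$. In place of Lemma \ref{lem:erg}, let $G_j$ act on each strip $s/q_j\le x\le(s+1)/q_j$ as the rescaled map $g$ of that lemma. For large $j$ we then have $\int_\T f(G_j(x,y))\,dx=O(\e)$ for $|y|\le3-\e$, and for all $y$ on the torus. So conditions (2) and (3) are again open and dense.

We replace (1) by the open condition that, for some $j\ge j_0$, there are $q_j$ points at mutual $d^T_{q_{j+1}}$-distance greater than $\frac14$. To see that it is dense, take $hFh^{-1}\in\mathcal C$. The curve $h(\{0\}\times[-3,3])$ joins $y=-3$ to $y=3$ or is an essential loop. So there are $y_1,y_2\in(-3,3)$ with $d(h(0,y_1),h(0,y_2))>\frac13$. Choose an area-preserving $g$, compactly supported in $(0,1)\times(-3,3)$, with $g(\frac12,y_1)=(\frac12,y_2)$. Let $G_j$ act as the rescaled $g$ on the strips $s/q_j\le x\le s/q_j+q_j^{-2}$, and as the identity elsewhere.

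Consider the points $z_l=(lq_j^{-2},y_1)$, $0\le l<q_j$. In fewer than $q_{j+1}$ iterates, $R_\alpha$ brings a given $z_l$ within $\beta_{j+1}=o(q_j^{-2})$ of $(\frac12q_j^{-2},y_1)$. At that time the other points are outside the strips and within $1/q_j$ of $(0,y_1)$. So $G_j$ sends the first point close to $(0,y_2)$ and fixes the others. For large $j$ the points $hG_j(z_l)$ are therefore separated as required.

Baire's theorem now gives a weakly mixing $T$, uniquely ergodic on the torus, with $\frac14\le\uent_b(T)<\infty$.
\end{proof}

\section{The fastest scale and further questions}\label{sec:gap}

We use the closing theorem of \cite[Theorem 4 of the arXiv version]{AFLXZ}; see also \cite{WY} for surfaces with boundary. It provides $A_0,H_0>0$ and $\theta_0\in(0,1)$, depending only on $M$, with the following property. Let $g$ be an area-preserving $C^2$ diffeomorphism with $\|Dg\|_0\le A$ and $\|D^2g\|_0\le A'$, where $A'\ge A\ge A_0$. If $\|Dg^q\|_0\ge A^{\theta_0q}$ for some $q\ge A'^{H_0}$, then $g$ has a hyperbolic periodic point.

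\begin{proof}[Proof of Theorem \ref{B}]
Hyperbolic periodic points persist under perturbation, so $T$ has none. Choose $C\ge1$ with $\|DT^m\|_0,\|D^2T^m\|_0\le e^{Cm}$ for $m\ge1$. Take $m_0$ large and put $m_{j+1}=m_j\lceil e^{CH_0m_j}\rceil$. As in \cite{AFLXZ}, induction on $j$ with $g=T^{m_j}$ gives $\log\|DT^{m_j}\|_0\le C\theta_0^jm_j$. For $m_j\le m<m_{j+1}$ and $0\le s\le m$, subadditivity yields
\[
\log\|DT^s\|_0\le C\theta_0^{j-1}m+Cm_{j-1}\le C'\theta_0^jm .
\]
Since $\log^*m\le j+O(1)$, \eqref{eq:lip} gives $\log N_T(m,\e)=O(m\theta_0^{\log^*m})$. Any $\theta_+<1$ exceeding the values of $\theta_0$ for the three surfaces will do.
\end{proof}

\begin{remark}\label{rem:narrow}
On the torus, and without weak mixing, the polynomial scale is easy to reach even in the scheme of \cite{BKW} and in the real-analytic class. In their notation take $q_{n+1}=l_nq_n^2$ with $l_n$ even, $\alpha_{n+1}=\alpha_n+1/q_{n+1}$ and $h_n=V_{\phi_n}$, where $\phi_n(x)=q_{n+1}^{1/2}\cos2\pi q_nx$. As $l_n\to\infty$, the difference $\phi_n(x+\alpha_{n+1})-\phi_n(x)$ tends to $0$ on every complex strip. So for rapidly growing $l_n$ the maps $T_n$ converge to an analytic skew product $T$, with $\|DT^m\|_0=O(m)$, and they all move heights by at most $\frac12$.

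After $q_{n+1}/(2q_n)$ iterates of $T_n$, the lifted height of $(x,0)$ is $-2\phi_n(x)$, up to an error bounded independently of $l_n$. Hence there are at least $q_{n+1}^{1/3}$ points whose lifted heights, for each pair, differ by an amount in $[1,2]$ at some time up to then. This separation persists for $T$ if the later $l_i$ are large. So the upper polynomial entropy of $T$ lies in $[\frac13,2]$. The example uses unbounded vertical displacement, which the disc and the annulus do not allow.
\end{remark}

\noindent\textbf{Question 1.} Does Theorem \ref{A} hold for the measure-theoretic slow entropy of area? In our model the fast growth takes place on sets of very small measure.

\smallskip
\noindent\textbf{Question 2.} Can the value of $\uent_b(T)$ be prescribed? What is the supremum of the constants $\theta_-$ for which Theorem \ref{A} holds?

\end{document}
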